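\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{General periodic solution and fermionic instability of the bosonized supersymmetric KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bosonized $\mathcal N=1$ supersymmetric KdV equation is solved by quadratures for all smooth periodic data with real body and any number $N$ of fermionic parameters. The fermionic modes are labelled by the zeros of $\Delta(k^2)-2\cos k\ell$, where $\Delta$ is the Hill discriminant of the KdV background and $\ell$ is the period. Finitely many zeros lie in the upper half-plane, and each of them gives an exponentially growing mode. In the nonlinear system each growing mode contributes its rate at most once, so the growth exponents of all $2^N$ components have a bound independent of $N$. Exponential growth is absent for all multiples of the period if and only if the Hill spectrum contains, or is contained in, $[0,\infty)$. For cnoidal waves the unstable speeds form an explicit interval.
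\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric soliton equations appear in superconformal field theory, and they are a testing ground for methods that deal with anticommuting fields. The basic example is the supersymmetric KdV (sKdV) equation of Manin, Radul and Mathieu \cite{MR,Ma},
\begin{equation}\label{skdv}
u_t+u_{xxx}+6uu_x=3\xi\xi_{xx},\qquad \xi_t+\xi_{xxx}+3(u\xi)_x=0,
\end{equation}
with $u$ even and $\xi$ odd. It has been studied by Darboux transformations \cite{Liu}, bilinear forms \cite{CRG} and inverse scattering \cite{KZ}.

Gao and Lou \cite{GL}, using an expansion found earlier in \cite{ARS}, bosonized Eq.~\eqref{skdv} by writing the fields in terms of Grassmann parameters $\zeta_1,\dots,\zeta_N$. Let $u=u_0+v$, where the body $u_0$ is the part free of parameters. Then $u_0$ solves the KdV equation, and
\begin{gather}
L_ev=3\xi\xi_{xx}-3(v^2)_x,\qquad L_o\xi=-3(v\xi)_x,\label{bos}\\
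L_ef=f_t+f_{xxx}+6(u_0f)_x,\qquad L_of=f_t+f_{xxx}+3(u_0f)_x.\nonumber
\end{gather}
The coefficients of the monomials in the $\zeta_i$ form a triangular system of commuting equations. Gao and Lou integrated its traveling wave reduction for every $N$. For other backgrounds they gave special solutions, whose odd components are proportional to $u_0$ and whose even components are KdV symmetries. The general extension of a KdV solution was left as a problem about linear equations with variable coefficients. Later work added the Painlev\'e property and symmetry reductions \cite{GLT}, and a relation to dark equations \cite{Lou}.

The closest result on those linear equations comes from another setting. Miller and Clarke \cite{MC} met $L_op=0$ as a model of linear waves interacting with solitons. They solved it by Schr\"odinger eigenfunctions multiplied by plane waves, and proved completeness for backgrounds that decay on the line. We use their solutions. We know of no corresponding theory for periodic backgrounds.

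In this paper $u_0$ is any real smooth periodic KdV solution, with finitely or infinitely many gaps. We construct all its periodic extensions, for every $N$, and study their growth in time. Section~\ref{s1} treats one parameter. There we prove completeness of the modes, compute their growth rates and find a necessary and sufficient condition for instability (Theorems~\ref{t1} and \ref{t2}). Section~\ref{s2} treats two parameters and the cnoidal waves of \cite{GL}. Section~\ref{s3} gives the general solution for $N$ parameters and an exclusion principle for its growth (Theorem~\ref{t3}). Section~\ref{s4} lists what remains open.

\section{One-fermionic-parameter bosonization}\label{s1}

For $u=u_0$ and $\xi=p\zeta_1$, the system \eqref{bos} reduces to $L_op=0$. We work with complex functions of period $\ell$. We write $\langle f\rangle$ for the mean, $(f,g)=\int_0^\ell f\bar g\,dx$, and $\|f\|_m$ for the norm of the Sobolev space $H^m$. Put
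\[
A=-\partial_x^2-u_0,\qquad D=-i\partial_x,\qquad L=\partial_t+\partial_x^3+3u_0\partial_x.
\]
Let $\sigma(A)$ be the spectrum of $A$ on the line, and let $\Delta$ be the trace of its monodromy matrix. By the usual energy estimate, $L$, $L_o$ and $L_e$ have propagators $U(t,s)$, $V_o(t,s)$ and $V_e(t,s)$ on each $H^m$. If $u_0\equiv0$, all three are the Airy group and no mode grows. We therefore assume $u_0\not\equiv0$.

We use the following facts about periodic KdV (\cite{KP}; see \cite{KM}, Theorems 1.1 and 1.2). Scale the period to one and remove the mean by a Galilean transformation. For each $m\ge0$, the Birkhoff map is a real analytic diffeomorphism from the real mean-zero functions in $H^m$ onto the sequences with $\sum j^{2m+1}|z_j|^2<\infty$. It turns the flow into $z_j\mapsto e^{-i\omega_jt}z_j$. The sequence $\omega_j-(2\pi j)^3$ is a real analytic function of the actions $|z_j|^2$, with values in the square summable sequences.

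It follows that $u_0(t)$ is almost periodic in every $H^m$, and that the closure $K$ of its orbit is compact in $C^\infty$. All potentials in $K$ have the same $\Delta$, the same mean and the same nonzero $L^2$ norm. Constants below may depend on $K$, but never on $s$ or $t$.

\emph{The modes.} Let $B=-4\partial_x^3-6u_0\partial_x-3u_{0x}$ and $e_k=e^{ikx+4ik^3t}$. Expanding the operators gives
\begin{gather}
L_o=-L^*,\qquad L_oD=DL,\qquad L_oA-AL=-(u_{0t}+u_{0xxx}+6u_0u_{0x})=0,\label{int}\\
A-2kD=e_k(A-k^2)e_k^{-1},\qquad
L=e_k(\partial_t-B)e_k^{-1}+3(\partial_x-2ik)(A-2kD).\label{conj}
\end{gather}
Hence every solution of the KdV Lax pair $A\psi=k^2\psi$, $\psi_t=B\psi$ gives a product solution \cite{MC}
\begin{equation}\label{prod}
\eta=e_k\psi,\qquad L\eta=0,\qquad (A-2kD)\eta=0,\qquad L_o\eta_x=0.
\end{equation}
It is periodic when $\psi$ has Floquet multiplier $e^{-ik\ell}$. Such a $\psi$ exists exactly when
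\begin{equation}\label{chi}
\chi(k):=\Delta(k^2)-2\cos k\ell=0.
\end{equation}
The function $\chi$ is not identically zero. Otherwise $\sigma(A)=[0,\infty)$, and Borg's theorem \cite{Bo} would give $u_0\equiv0$.

For a zero $k$, let $X_k$ be the span of the periodic Jordan chains
\[
(A-2kD)f_b=2Df_{b-1},\qquad b=0,\dots,a,\qquad f_{-1}=0.
\]
Its dimension is the order of the zero \cite{Na}. The evolution of a chain is explicit. Take the product solution $\eta(x,t;k')$ whose value and $x$-derivative at the origin are those of $\sum_b(k'-k)^bf_b$. Its first $a+1$ Taylor coefficients at $k'=k$ equal the $f_b$ at $t=0$, because they satisfy the same ordinary differential equations with the same data. They remain periodic, because $\eta(x+\ell,t;k')-\eta(x,t;k')$ is a product solution with data $O((k'-k)^{a+1})$.

\emph{Completeness.} Fix a real $k_0$ with $\chi(k_0)\ne0$, and put
\[
M=A-2k_0D,\qquad [f,g]=(Mf,g),\qquad T=M^{-1}D.
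\]
The operator $M$ is self-adjoint and invertible for every potential in $K$, and
\begin{equation}\label{gar}
[f,f]\ge\tfrac12\|f\|_1^2-C\|f\|_0^2.
\end{equation}
So $[\cdot,\cdot]$ is a nondegenerate form on $H^1$ with finitely many negative squares, which makes $H^1$ a Pontryagin space. The operator $T$ is compact, and it is self-adjoint since $[Tf,g]=(Df,g)$. Its nonzero eigenvalues are $1/(2(k-k_0))$ with $\chi(k)=0$, and their root spaces are the $X_k$. By Eq.~\eqref{int}, $U(t,s)$ preserves the form, and
\begin{equation}\label{UV}
U(t,s)T(s)=T(t)U(t,s),\qquad V_o(t,s)=M(t)U(t,s)M(s)^{-1}.
\end{equation}

Let $X_\infty$ be the root space of $T$ at zero. The kernel of $T$ consists of the constants, and every $f$ in the range of $T$ satisfies $[f,1]=0$. If $\langle u_0\rangle\neq0$, then $[1,1]=-\ell\langle u_0\rangle\ne0$ and $X_\infty=\mathbb C1$.

If $\langle u_0\rangle=0$, let $\phi$ be the mean-zero primitive of $u_0$. Then $1$, $f_1=-i\phi$ and $f_2=-u_0-\phi^2/2+2ik_0\phi$ satisfy
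\[
Tf_1=1,\quad Tf_2=f_1,\quad [1,1]=[f_1,1]=0,\quad [f_1,f_1]=[f_2,1]=\ell\langle u_0^2\rangle\neq0.
\]
These three functions therefore span $X_\infty$. Their evolution is given by
\begin{equation}\label{inf}
L1=0,\qquad L\phi=3\langle u_0^2\rangle,\qquad L(u_0+\phi^2/2)=3\langle u_0^2\rangle\phi.
\end{equation}
In both cases the form is nondegenerate on $X_\infty$, and $U(t,s)$ grows there at most polynomially. The special solution $p=u_0$ of \cite{GL} is $-M1$.

Pontryagin's theorem \cite{Po} states that a bounded self-adjoint operator in a Pontryagin space has an invariant nonpositive subspace whose dimension is the number of negative squares. Apply it to $T(0)$. The subspace is finite dimensional, so it lies in a sum $X_{\rm f}$ of $X_\infty$ and finitely many $X_k$. We choose this set of $k$ closed under conjugation, and use the same set for every potential in $K$.

Root spaces of eigenvalues $z$ and $z'\ne\bar z$ are orthogonal for the form, and the Riesz projection of a set closed under conjugation is self-adjoint. Hence $X_{\rm f}$ is nondegenerate, and
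\[
H^1=X_{\rm f}\oplus X_{\rm p},
\]
where $X_{\rm p}$ is the orthogonal complement for the form. Let $P_\infty$, $P_k$ and $P_{\rm p}$ be the projections. They commute with $T$ and with the evolution. Both $P_\infty$ and $P_k$ depend continuously on the potential in $K$, as operators from $H^1$ to any $H^m$. For $P_\infty$ this follows from the explicit basis. For $P_k$ it follows from the Riesz integral over a fixed contour, since $T$ gains one derivative. In particular, all Sobolev norms are uniformly equivalent on $X_{\rm f}$.

At $t=0$ the form is nonnegative on $X_{\rm p}$, because $X_{\rm p}$ is orthogonal to a nonpositive subspace of maximal dimension. This persists along the orbit, and by continuity on all of $K$. Since $X_{\rm p}$ is nondegenerate, the form is positive there. In fact
\begin{equation}\label{coer}
[f,f]\ge c\|f\|_1^2\qquad(f\in X_{\rm p})
\end{equation}
uniformly on $K$. If not, there would be convergent potentials and weakly convergent $f_n$ in the corresponding spaces, with $\|f_n\|_1=1$ and $[f_n,f_n]\to0$. The limit lies in $X_{\rm p}$ and has $[f,f]\le0$, so it vanishes. Then $\|f_n\|_0\to0$, which contradicts Eq.~\eqref{gar}.

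Thus $X_{\rm p}$ is a Hilbert space on which $T$ is compact, self-adjoint and injective. It has an orthonormal basis of eigenfunctions with real $k$, so $\chi$ has only finitely many nonreal zeros. For $f\in X_{\rm p}$ the function $Mf$ has mean zero, and $T^{-1}f=P_{\rm p}D^{-1}Mf$. Hence $T$ maps $X_{\rm p}\cap H^m$ onto $X_{\rm p}\cap H^{m+1}$ with uniform bounds in both directions. The conserved quantity $[T^{1-m}f,T^{1-m}f]$ is therefore equivalent to $\|f\|_m^2$. This shows that $U(t,s)$ is uniformly bounded on $X_{\rm p}$ in every $H^m$, $m\ge1$. It also shows that the eigenfunction expansion of a smooth $f$ converges in $C^\infty$.

\emph{Growth of an eigenfunction.} Let $k=\alpha+i\beta$ with $\beta>0$, and let $\eta\neq0$ be a periodic solution of $L\eta=0$, $(A-2kD)\eta=0$. By Eq.~\eqref{conj}, $\psi=e_k^{-1}\eta$ solves the Lax pair. It decays as $x\to-\infty$. Define
\begin{equation}\label{nu}
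\nu=\int_0^\infty e^{-2\beta s}|\eta(x-s,t)|^2ds,\qquad g=\frac{\eta}{\sqrt{2\nu}},\qquad y=|g|^2.
\end{equation}
We claim that
\begin{equation}\label{mono}
\partial_t\log\nu+2y_{xx}=12|g_x|^2+4(y-\beta)^2(y+2\beta).
\end{equation}
This is a local conservation law built from a Weyl solution, like the one used in \cite{KV}. What matters here is that its right side has a sign.

To prove it, put $I=\int_{-\infty}^x|\psi|^2dx'=|e_k|^{-2}\nu$ and $E=\re k^2=\alpha^2-\beta^2$. The equation $\psi_t=B\psi$ gives
\[
I_t=-8\re(\bar\psi\psi_{xx})+4|\psi_x|^2-6u_0|\psi|^2.
\]
Using $A\psi=k^2\psi$, we obtain
\begin{equation}\label{I}
I_t=-I_{xxx}+6|\psi_x|^2+6EI_x,\qquad \im(\bar\psi\psi_x)=-2\alpha\beta I.
\end{equation}
Let $f=\psi/\sqrt{2I}$. Then $|f|^2=y=I_x/(2I)$, and
\[
I_{xxx}/I=2y_{xx}+12yy_x+8y^3,\qquad
|\psi_x|^2/I=2|f_x+yf|^2=2(|f_x|^2+yy_x+y^3).
\]
Therefore
\[
\partial_t\log I=-2y_{xx}+4y^3+12|f_x|^2+12Ey.
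\]
Since $\im(\bar ff_x)=-\alpha\beta$, we have $|g_x|^2=|f_x+i\alpha f|^2=|f_x|^2+\alpha^2y-2\alpha^2\beta$. Also $\partial_t\log|e_k|^2=-24\alpha^2\beta+8\beta^3$. Adding these gives
\[
\partial_t\log\nu=-2y_{xx}+12|g_x|^2+4(y^3-3\beta^2y+2\beta^3),
\]
which is Eq.~\eqref{mono}.

For periodic $\eta$, the function $\nu$ lies between two fixed positive multiples of $\|\eta\|_0^2$. Averaging Eq.~\eqref{mono} in $x$ yields
\begin{equation}\label{rate}
C^{-1}\le\frac{\|\eta(t)\|_0}{\|\eta(s)\|_0}\,e^{-\int_s^tG_k\,d\tau}\le C,\qquad
G_k=\big\langle6|g_x|^2+2(y-\beta)^2(y+2\beta)\big\rangle.
\end{equation}
The multiplier $e^{-ik\ell}$ has modulus different from one, so it is a simple eigenvalue of the monodromy. The eigenline therefore depends continuously on the potential, and $G_k$ is a continuous function on $K$.

This function never vanishes. If it did, $g$ would be constant and $y=\beta$. Then $\nu_x=2\nu(y-\beta)=0$, so $\eta$ would be constant and the potential would be zero. Hence $G_k(t)$ is almost periodic and bounded below by a positive number. Its mean
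\begin{equation}\label{gam}
\gamma_k=\lim_{t\to\infty}\frac1t\int_s^{s+t}G_k\,d\tau>0
\end{equation}
exists uniformly in $s$. The reflection $(x,t)\mapsto(-x,-t)$ preserves KdV and sends $k$ to $-k$. It shows that eigenfunctions with $\im k<0$ decay exponentially.

\emph{Growth of the chains.} On $X_k$, the operator $Z=(2T)^{-1}-(k-k_0)$ is nilpotent, commutes with the evolution and satisfies $(A-2kD)f=2DZf$. Let $f(t)\in X_k$ solve $Lf=0$.

If $k$ is real, Eq.~\eqref{conj} becomes
\[
f_t=(4ik^3+e^{ikx}Be^{-ikx})f-6(\partial_x-2ik)DZf.
\]
The first operator is skew-adjoint, so $\big|\frac d{dt}\|f\|_0\big|\le C\|Zf\|_0$. Induction on the length of the chain bounds $U(t,s)$ on $X_k$ by a polynomial in $|t-s|$.

If $k$ is not real, write $f=b(t)\eta+f^\perp$, where $\eta$ is the evolving eigenfunction and $(f^\perp,\eta)=0$. The kernel of $Z$ is a line throughout $K$, so $\|f^\perp\|_0\le C\|Zf\|_0$. Differentiating $b=(f,\eta)/\|\eta\|_0^2$ gives
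\[
\dot b=3(u_{0x}f^\perp,\eta)/\|\eta\|_0^2.
\]
The same induction now bounds $U(t,s)$ on $X_k$ by a polynomial times $\|\eta(t)\|_0/\|\eta(s)\|_0$.

Finally, let $X_+$ be the sum of the $X_k$ with $\im k>0$, and put $r=\dim X_+$. For $f\in X_+$, orthogonality of root spaces gives $[f,f]=[Tf,f]=0$, and so $(Af,f)=0$. If such an $f$ has no component along the negative eigenfunctions of $A$, then $Af=0$. It then belongs to the root space of $k=0$, and must vanish. So $r$ is at most the number of negative periodic eigenvalues of $A$.

To collect these results, let $\eta_j(t)$ be the solutions of $L\eta=0$ that start from a basis of root vectors of $X_{\rm f}$ and from the orthonormal eigenbasis of $X_{\rm p}$. They are the products \eqref{prod}, their $k$-derivatives, and the solutions spanning $X_\infty$. Let $\eta_j^*$ be the dual basis for $[\cdot,\cdot]$; it differs from $\eta_j$ in finitely many terms. For $\im k>0$ put $\Pi_k=MP_kM^{-1}$, and let $\Pi_*=1-\sum_k\Pi_k$. With Eq.~\eqref{UV}, we have proved the following.

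\begin{theorem}\label{t1}
The general smooth periodic solution of $L_op=0$ is
\begin{equation}\label{Vo}
V_o(t,s)f=\sum_j\big(f,\eta_j^*(s)\big)\,M(t)\eta_j(t),
\end{equation}
with convergence in $C^\infty$. The number $r$ of zeros of $\chi$ in the upper half-plane, counted with multiplicity, is at most the number of negative periodic eigenvalues of $A$. There is an integer $a$ such that, for all $m\ge0$ and $\varepsilon>0$,
\begin{align}
\|V_o(t,s)\Pi_k(s)f\|_m&\le C_{m,\varepsilon}\,e^{\gamma_k(t-s)+\varepsilon|t-s|}\|f\|_m&&(s,t\in\mathbb R),\label{est1}\\
\|V_o(t,s)\Pi_*(s)f\|_m&\le C_m(1+t-s)^a\|f\|_m&&(t\ge s),\label{est2}
\end{align}
where $\gamma_k>0$ is given by Eqs.~\eqref{rate} and \eqref{gam}.
\end{theorem}

Exchanging $s$ and $t$ in Eq.~\eqref{est1} shows that every nonzero solution in the range of $\Pi_k$ has growth exponent exactly $\gamma_k$.

\emph{Existence of growing modes.} Regard $u_0$ as a function of period $j\ell$, and let $r(j)$ be the corresponding value of $r$. Let $\mu(k^2)$ be a Floquet multiplier over one period $\ell$ with $|\mu|\ge1$. For $\im k\ge0$ put
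\[
F(k)=e^{ik\ell}\mu(k^2),\qquad h(k)=\log|F(k)|=\log|\mu(k^2)|-\ell\im k.
\]
A point of the upper half-plane satisfies Eq.~\eqref{chi} for the period $j\ell$ exactly when $F(k)^j=1$.

The function $\log|\mu|$ is continuous and nonnegative. It vanishes exactly on $\sigma(A)$ and is harmonic elsewhere, so $h$ is subharmonic. The standard estimate $|\Delta(k^2)|\le Ce^{\ell|\im k|}$ shows that $h$ is bounded above. There are three cases.

(a) If $\sigma(A)\subset[0,\infty)$, then $A$ has no negative eigenvalue for any period. Theorem~\ref{t1} gives $r(j)=0$.

(b) If $\sigma(A)\supset[0,\infty)$, then $h=0$ on the real axis. By the Phragm\'en--Lindel\"of and strong maximum principles, either $h<0$ in the open half-plane or $h\equiv0$. The first alternative gives $r(j)=0$. The second excludes negative spectrum and returns us to (a).

(c) Otherwise there are $\alpha,\beta>0$ with $\alpha^2\notin\sigma(A)$ and $-\beta^2\in\sigma(A)$. Then $h(\alpha)>0>h(i\beta)$. So $h$ takes both signs in the open first quadrant, and vanishes somewhere in it. In that quadrant $F$ is holomorphic and not constant, so its image contains an arc of the unit circle. For large $j$, this arc contains at least $cj$ roots of unity of order dividing $j$, with $c>0$ fixed. Each has its own preimage $k$.

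This proves the criterion.

\begin{theorem}\label{t2}
If $\sigma(A)$ contains $[0,\infty)$ or is contained in it, then $r(j)=0$ for every $j$. Otherwise there is $c>0$ such that $r(j)\ge cj$ for all large $j$.
\end{theorem}

For example, every nonzero background of mean zero falls under (c). Indeed, $(A1,1)=0$ and $A1\ne0$, so $\inf\sigma(A)<0$. The trace formula \cite{MM} bounds $-u_0$ above by $\inf\sigma(A)$ plus the total length of the gaps. In case (b) this would give $u_0\ge0$, which is impossible.

\section{Two-fermionic-parameter bosonization}\label{s2}

For $\xi=p\zeta_1+q\zeta_2$ and $u=u_0+u_1\zeta_1\zeta_2$, the system \eqref{bos} reads
\begin{equation}\label{two}
L_op=L_oq=0,\qquad L_eu_1=3(pq_{xx}-qp_{xx}).
\end{equation}
The propagator $V_e$ is the derivative of the KdV flow, so it is supplied by the known theory. On mean-zero data it acts in Birkhoff coordinates by
\begin{equation}\label{Ve}
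\delta z_j\mapsto e^{-i\omega_j(t-s)}\big(\delta z_j-i(t-s)z_j\,\delta\omega_j\big),
\end{equation}
where $\delta\omega_j$ is the variation of the frequency. On constants, $V_e(t,s)1=1-6(t-s)u_{0x}(t)$. By compactness, the differentials of the Birkhoff map, of its inverse and of the frequency map are bounded along the orbit. Hence
\begin{equation}\label{est3}
\|V_e(t,s)f\|_m\le C_m(1+|t-s|)\|f\|_m.
\end{equation}
The general periodic solution of Eq.~\eqref{two} consists of $p$ and $q$ from Eq.~\eqref{Vo}, together with
\[
u_1(t)=V_e(t,0)u_1(0)+3\int_0^tV_e(t,s)(pq_{xx}-qp_{xx})(s)\,ds.
\]

For a pair of modes the integration can be done in closed form. Let $\eta_1,\eta_2$ be product solutions with parameters $k_1,k_2$, and take $p=\eta_1'$, $q=\eta_2'$, where a prime means $\partial_x$. Put
\[
R=\eta_1\eta_2'-\eta_2\eta_1',\qquad \Omega=\eta_1'\eta_2''-\eta_2'\eta_1''.
\]
The equations $L\eta_j=0$ give
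\[
R_t+R'''+6u_0R'=3(\Omega'-u_0'R)+3u_0R'.
\]
The equations $\eta_j''=2ik_j\eta_j'-u_0\eta_j$ give
\[
\Omega'-u_0'R=2i(k_2\eta_1'\eta_2''-k_1\eta_2'\eta_1''),\qquad
u_0R'=2i(k_1\eta_1'\eta_2''-k_2\eta_2'\eta_1'').
\]
So $L_eR'=6i(k_1+k_2)\Omega'$. Since $\Omega'=pq''-qp''$, a solution of Eq.~\eqref{two} for $k_1+k_2\ne0$ is
\begin{equation}\label{u1}
u_1=\frac{(\eta_1\eta_2'-\eta_2\eta_1')'}{2i(k_1+k_2)}.
\end{equation}

Now let $\eta$ be a growing mode with $k=\alpha+i\beta$. Its conjugate is a growing mode with parameter $-\bar k$, and Eq.~\eqref{I} gives $\im(\bar\eta\eta')=\alpha\nu'$. Taking real and imaginary parts, we obtain the real periodic sKdV solution
\begin{equation}\label{real}
\xi=\zeta_1\re\eta_x+\zeta_2\im\eta_x,\qquad u=u_0-\frac{\alpha}{4\beta}\,\nu_{xx}\,\zeta_1\zeta_2.
\end{equation}
If $\nu_{xx}$ vanished identically in $x$, then $|\eta|$ would be constant and $\im(\bar\eta\eta')$ would vanish, so $\eta$ would be constant. This is impossible on $K$. By compactness, $\|\nu_{xx}\|_0$ is comparable to $\|\eta\|_0^2$. For $\alpha\ne0$, the even component in Eq.~\eqref{real} therefore has exponent exactly $2\gamma_k$.

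The backgrounds of the elliptic solutions in \cite{GL} are the cnoidal waves
\[
u_0=b+2\kappa^2\vartheta^2\operatorname{cn}^2\big(\kappa(x-ct),\vartheta\big),\qquad c=6b+4\kappa^2(2\vartheta^2-1),
\]
with modulus $0<\vartheta<1$. The Lam\'e operator $-\partial_z^2+2\vartheta^2\operatorname{sn}^2z$ has band edges $\vartheta^2$, $1$ and $1+\vartheta^2$. Hence $\sigma(A)=[E_0,E_1]\cup[E_2,\infty)$, where
\[
E_0=-b-\kappa^2\vartheta^2,\qquad E_1=-b+\kappa^2(1-2\vartheta^2),\qquad E_2=-b+\kappa^2(1-\vartheta^2).
\]
Case (c) holds exactly when $E_0<0<E_2$. Thus a cnoidal wave has exponentially growing fermionic perturbations, for some multiple of its period, if and only if
\begin{equation}\label{cn}
2\kappa^2(\vartheta^2-2)<c<2\kappa^2(\vartheta^2+1).
\end{equation}

\emph{Remark.} Cnoidal waves are spectrally stable within KdV \cite{BD}, so the instability originates in the odd sector. It depends on the level $b$ because a Galilean transformation shifts $\sigma(A)$ but leaves $[0,\infty)$ fixed. Instabilities that appear only when a second field is coupled in are also known for integrable Schr\"odinger systems \cite{FMMW}.

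\section{$N$-fermionic-parameter bosonization}\label{s3}

For general $N$, write
\[
w=v+\xi=\sum_{J\ne\emptyset}w_J\zeta_J,
\]
where $J\subset\{1,\dots,N\}$ and $\zeta_J$ is the ordered product. We call $|J|$ the degree. Abbreviate Eq.~\eqref{bos} as $\mathcal Lw=Q(w)$, where $\mathcal L$ acts as $L_e$ on even components and as $L_o$ on odd ones. Let $\mathcal V$ be its propagator, given by Eqs.~\eqref{Vo} and \eqref{Ve}.

The degree $n$ part of $Q(w)$ involves only components of degree less than $n$. Hence every smooth periodic initial value has a unique global solution. It equals $w^{[N]}$, where $w^{[0]}=0$ and
\begin{equation}\label{gen}
w^{[n]}(t)=\mathcal V(t,0)w(0)+\int_0^t\mathcal V(t,s)Q\big(w^{[n-1]}(s)\big)\,ds.
\end{equation}
If $r=0$, Eqs.~\eqref{est2} and \eqref{est3} show by induction that all components grow at most polynomially.

Suppose $r>0$. Choose solutions $p_1,\dots,p_r$ that form bases of the ranges of the $\Pi_k$, ordered so that their exponents satisfy $\gamma_1\ge\dots\ge\gamma_r$. For $S\subset\{1,\dots,r\}$ put $\gamma_S=\sum_{j\in S}\gamma_j$. We say that $f$ has exponent at most $\lambda$ if
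\[
\|f(t)\|_m\le C_{m,\varepsilon}e^{(\lambda+\varepsilon)t}\qquad\text{for all }t\ge0,\ m\ge0,\ \varepsilon>0.
\]
These bounds add under multiplication and are unchanged by $\partial_x$. Estimating Eq.~\eqref{gen} directly gives only the exponent $n\gamma_1$ in degree $n$. To improve it, we attach one odd constant to each growing mode.

We first invert $L_e$ and $L_o$ without increasing the exponent. Let $f$ have exponent at most $\lambda\ge0$, and let $\Pi_{>\lambda}$ be the sum of the $\Pi_k$ with $\gamma_k>\lambda$. As in the Lyapunov--Perron method, define
\begin{align*}
\mathcal G^e_\lambda f&=\int_0^tV_e(t,s)f(s)\,ds,\\
\mathcal G^o_\lambda f&=\int_0^tV_o(t,s)\big(1-\Pi_{>\lambda}(s)\big)f(s)\,ds-\int_t^\infty V_o(t,s)\Pi_{>\lambda}(s)f(s)\,ds.
\end{align*}
By Eqs.~\eqref{est1}, \eqref{est2} and \eqref{est3}, the integrals converge and both functions have exponent at most $\lambda$. They satisfy $L_e\mathcal G_\lambda^ef=f$ and $L_o\mathcal G_\lambda^of=f$.

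Adjoin new odd generators $\tau_1,\dots,\tau_r$. Let $Y=\sum_{J\neq\emptyset}Y_J\zeta_J$ be any solution of $\mathcal LY=0$ whose odd components lie in the range of $\Pi_*$. Define $W=\sum W_{S,J}\tau_S\zeta_J$, with $W_{\emptyset,\emptyset}=0$, recursively in $|S|+|J|$ by
\begin{equation}\label{rec}
W_{S,J}=\Big(Y+\sum_j\tau_jp_j\Big)_{S,J}+\mathcal G_{\gamma_S}\big(Q(W)_{S,J}\big).
\end{equation}
Here $\mathcal G$ is $\mathcal G^e$ or $\mathcal G^o$ according to the parity of $|S|+|J|$.

We claim that $W_{S,J}$ has exponent at most $\gamma_S$. This is clear for the first term. The coefficient $Q(W)_{S,J}$ is a sum of products of derivatives of two earlier coefficients $W_{S',J'}$ and $W_{S'',J''}$. Because $\tau_j^2=0$, the sets $S'$ and $S''$ are disjoint, and their union is $S$. By induction the product has exponent at most $\gamma_{S'}+\gamma_{S''}=\gamma_S$. So the recursion is well defined, the claim holds, and $\mathcal LW=Q(W)$.

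Now replace each $\tau_j$ by an odd element $\rho_j$ of the original Grassmann algebra. This substitution is an algebra homomorphism that preserves parity. It therefore gives a solution
\begin{equation}\label{form}
w=\sum_{S,J}W_{S,J}\,\rho_S\zeta_J.
\end{equation}

Every solution arises in this way. To see this, let a superscript $(d)$ denote the part of degree $d$. The coefficient $W_{S,J}$ depends only on the $Y_{J'}$ with $J'\subset J$, and $W_{\emptyset,J}-Y_J$ depends only on those with $J'\subsetneq J$. Hence
\[
w^{(d)}=Y^{(d)}+\sum_j\rho_j^{(d)}p_j+\big(\text{terms determined by }Y^{(d')},\ \rho_j^{(d')}\text{ with }d'<d\big).
\]
At $t=0$, any smooth function of the right parity has a unique decomposition into the first two terms. So $Y$ and the $\rho_j$ can be matched to arbitrary initial data, one degree at a time and in exactly one way.

Since $\rho_S$ has degree at least $|S|$, only sets with $|S|\le n$ contribute to degree $n$ in Eq.~\eqref{form}. The exponent in degree $n$ is therefore at most
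\begin{equation}\label{Gam}
\Gamma_n=\gamma_1+\dots+\gamma_{\min(n,r)}.
\end{equation}
The same holds for any product of the fields and their $x$-derivatives, taken at one time and at arbitrary points. Indeed, multiplying expansions in the $\tau_j$ again joins disjoint sets $S$.

For products, the bound is attained for every $n\le N$. Take a solution whose degree one part is $\sum_{j\le n}\zeta_jp_j$. If $n>r$, let the additional $p_j$ be $M\eta_j$ for distinct basis eigenfunctions in $X_{\rm p}$. The coefficient of $\zeta_1\cdots\zeta_n$ in $\xi(x_1,t)\cdots\xi(x_n,t)$ is $\det(p_j(x_i,t))$. Its $L^2$ norm in $x_1,\dots,x_n$ is $\sqrt{n!}$ times the volume spanned by the $p_j(t)$. The projections are uniformly bounded, so this volume is comparable to the product of the volumes in their ranges. Eq.~\eqref{est1} holds in both time directions, as does the uniform bound on $X_{\rm p}$. The volume therefore has exponent exactly $\Gamma_n$.

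Finally, if all $\rho_j$ vanish, every component in Eq.~\eqref{form} has exponent at most zero. Otherwise, let $d$ be the lowest degree that occurs in any $\rho_j$. Then
\[
w^{(d)}=\sum_{|J|=d}W_{\emptyset,J}\zeta_J+\sum_j\rho_j^{(d)}p_j.
\]
The first sum has exponent at most zero. Some coefficient of the second is a nonzero combination of the $p_j$, and grows exponentially. Together with Theorem~\ref{t2}, this completes the proof of the main result.

\begin{theorem}\label{t3}
Let $u_0\not\equiv0$ be a real smooth KdV solution of period $\ell$, and let $N\ge1$.

(i) All smooth $\ell$-periodic sKdV solutions with body $u_0$ are given by $N$ steps of Eq.~\eqref{gen}, with the kernels \eqref{Vo} and \eqref{Ve}. Each has a unique representation \eqref{rec}--\eqref{form}.

(ii) Every degree $n$ component of the fields, and of their equal-time products, has exponent at most $\Gamma_n$. In particular, $\gamma_1+\dots+\gamma_r$ bounds all exponents for all $N$. For each $n\le N$, the exponent $\Gamma_n$ is attained by a product of $n$ odd fields.

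(iii) All components of a solution have exponent at most zero if and only if $\rho_1=\dots=\rho_r=0$.

(iv) If $\sigma(A)$ contains or is contained in $[0,\infty)$, then every component of every smooth solution with body $u_0$ and period $j\ell$ grows at most polynomially, for every $j$. Otherwise, exponentially growing solutions of period $j\ell$ exist for all large $j$.
\end{theorem}

\section{Conclusions}\label{s4}

The periodic traveling waves of \cite{GL} have been extended to the general periodic solution of the bosonized system, for any real periodic KdV background and any number of fermionic parameters. The odd sector is governed by the pencil $A-2kD$. The identity \eqref{mono} shows that each of its eigenvalues in the upper half-plane is a true instability, and Theorem~\ref{t2} decides when such eigenvalues occur. In the nonlinear system, anticommutativity allows each growing mode to contribute at most once.

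Several questions remain. The bound $\Gamma_n$ is attained by products in every degree. For the fields themselves we have shown this only in degree one, and in degree two when a fastest mode has $\re k\ne0$. The time integrals in Eq.~\eqref{gen} have been evaluated only for pairs of modes, and action-angle variables for the full periodic sKdV equation would remove them. Complex bodies, localized perturbations of periodic waves, and the quantum problems raised in \cite{GL} are not treated here.

\begin{thebibliography}{99}
\bibitem{MR} Yu. I. Manin and A. O. Radul, Commun. Math. Phys. \textbf{98}, 65 (1985).
\bibitem{Ma} P. Mathieu, J. Math. Phys. \textbf{29}, 2499 (1988).
\bibitem{Liu} Q. P. Liu, Lett. Math. Phys. \textbf{35}, 115 (1995); Q. P. Liu and M. Ma\~nas, Phys. Lett. B \textbf{394}, 337 (1997).
\bibitem{CRG} A. S. Carstea, A. Ramani and B. Grammaticos, Nonlinearity \textbf{14}, 1419 (2001).
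\bibitem{KZ} P. P. Kulish and A. M. Zeitlin, arXiv:hep-th/0312158.
\bibitem{GL} X. N. Gao and S. Y. Lou, \emph{Bosonization of supersymmetric KdV equation}, arXiv:1108.4160.
\bibitem{ARS} S. Andrea, A. Restuccia and A. Sotomayor, arXiv:hep-th/0007103.
\bibitem{GLT} X. N. Gao, S. Y. Lou and X. Y. Tang, arXiv:1308.6695.
\bibitem{Lou} S. Y. Lou, arXiv:2312.14538.
\bibitem{MC} P. D. Miller and S. R. Clarke, SIAM J. Math. Anal. \textbf{33}, 261 (2001).
\bibitem{KP} T. Kappeler and J. P\"oschel, \emph{KdV \& KAM} (Springer, 2003).
\bibitem{KM} T. Kappeler and J.-C. Molnar, arXiv:1605.06690.
\bibitem{Bo} G. Borg, Acta Math. \textbf{78}, 1 (1946).
\bibitem{Na} M. A. Naimark, \emph{Linear Differential Operators}, Part I (Ungar, 1967), Chapter I.
\bibitem{Po} L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{8}, 243 (1944); J. Bogn\'ar, \emph{Indefinite Inner Product Spaces} (Springer, 1974), Chapter IX.
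\bibitem{KV} R. Killip and M. Vi\c san, Ann. of Math. \textbf{190}, 249 (2019).
\bibitem{MM} H. P. McKean and P. van Moerbeke, Invent. Math. \textbf{30}, 217 (1975).
\bibitem{BD} N. Bottman and B. Deconinck, Discrete Contin. Dyn. Syst. \textbf{25}, 1163 (2009).
\bibitem{FMMW} M. G. Forest, D. W. McLaughlin, D. J. Muraki and O. C. Wright, J. Nonlinear Sci. \textbf{10}, 291 (2000).
\end{thebibliography}

\end{document}
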